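# Chains of minimal Weierstrass models in every genus and over every residue field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimal Weierstrass models of a hyperelliptic curve of genus $g\ge2$ over a discrete valuation ring lie on a single chain. This was known for even $g$ and perfect residue field. We give the optimal bound for the number of these models, determine the curves that attain it, and locate the chain in the minimal regular model. The chain theorem extends to curves of degree $rd$ in $\mathbb P(1,1,d)$, and we determine exactly the pairs $r,d\ge2$ for which it holds.

Let $\mathcal O_K$ be a discrete valuation ring with fraction field $K$ and residue field $k$. Let $C$ be a smooth double cover of $\mathbb P^1_K$ of genus $g\ge2$. Such a curve can have several Weierstrass models of minimal discriminant. Liu [L26] described them, bounded their number and related them to the regular models of $C$, assuming that $g$ is even and $k$ is perfect. He left odd genus for later work. We remove both assumptions.

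Put $s=2$ if $g$ is even and $s=1$ if $g$ is odd.

**Theorem 0.1** (Theorem 1.5). *There are a multiple $n\ge0$ of $s$ and an equation $y^2+Q(x)y=P(x)$ of $C$ such that the minimal Weierstrass models of $C$ are exactly*
$$W_i:\quad y_i^2+\pi^{-(g+1)i/2}Q(\pi^ix_i)\,y_i=\pi^{-(g+1)i}P(\pi^ix_i),\qquad 0\le i\le n,\ \ s\mid i,$$
*where $x_i=x/\pi^i$ and $y_i=y/\pi^{(g+1)i/2}$.*

Let $m_C=1+n/s$ be their number and $\nu(\Delta_C)$ the valuation of their discriminant.

**Theorem 0.2** (Theorems 1.9 and 2.10, Example 1.11). *We have*
$$m_C\le 1+\frac{\nu(\Delta_C)}{s\,g(g+1)}.$$
*Equality holds if and only if $C$ has good reduction, or has a stable model whose closed fiber is the union of two smooth geometrically connected curves of genus $\lfloor g/2\rfloor$. Equality occurs for every $K$, every $g$ and every value of $m_C\ge2$.*

In odd genus, the models in a long chain can have non-reduced closed fibers. For $m_C\ge2$ we distinguish three types.

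- **Type I:** $g$ is even.
- **Type II:** $g$ is odd and all the $(W_i)_k$ are reduced.
- **Type III:** $g$ is odd and some $(W_i)_k$ is not reduced.

In type III the non-reduced fibers are those with $i_0\le i\le i_1$, for some $i_0\le1$ and $i_1\ge n-1$ (Proposition 1.8). In types I and II put $i_0=0$ and $i_1=n$. Let $N=i_1-i_0$.

**Theorem 0.3** (Theorems 2.4 and 2.5). *Suppose $m_C\ge2$, and let $\mathcal C$ be the minimal regular model of $C$.*

1. *$\mathcal C$ dominates every minimal Weierstrass model, except for one explicit family of curves with $g$ odd and $m_C=2$.*
2. *Suppose $N\ge2$, which holds if $g$ is even or $m_C\ge5$. In $\mathcal C_k$, the strict transforms of $(W_{i_0})_k$ and $(W_{i_1})_k$ are joined by a chain of:*
   - *$n/2-1$ copies of $\mathbb P^1_k$ of multiplicity $1$, in type I;*
   - *$n-1$ copies of $\mathbb P^1_{k'}$ of multiplicity $1$, where $k'$ is a reduced $k$-algebra of dimension $2$, in type II;*
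   - *$2N-1$ copies of $\mathbb P^1_k$ of multiplicity $2$, in type III.*

The number $5$ cannot be lowered (Example 2.6). The canonical model is treated in §2.3. In even genus there is a converse, which Liu proved for $g=2$ and perfect $k$.

**Theorem 0.4** (Theorem 2.7). *If $g$ is even, then $m_C-1$ is the number of ways to write $\mathcal C_k$ as the union of two curves of arithmetic genus $g/2$ meeting transversally at one rational point.*

Theorem 0.1 is the case $(r,d)=(2,g+1)$ of a result on smooth curves
$$y^r+A_1(x)y^{r-1}+\dots+A_r(x)=0,\qquad \deg A_i\le id .$$
The residue characteristic may divide $r$.

**Theorem 0.5** (Theorem 1.5, Example 1.7). *Let $r,d\ge2$. The minimal models of every such curve over $K$ lie on a chain if and only if $d=3$, or $d\ge5$, or $(r,d)=(2,4)$.*

The closest earlier work is [L26], which builds on the minimality and uniqueness criteria of [L96] and [L23]. For semistable curves in odd residue characteristic, see also [DDMM, §17]. Lemma 1.1 extends the simultaneous choice of equations in [L26, §1.2], and discriminant estimates along a chain for $r=2$ appear in [L26, §1.5]. For perfect $k$, domination by $\mathcal C$ was studied in [L96], so Theorem 0.3(1) is claimed as new only for imperfect $k$. In genus one, minimal models were counted by Sadek [Sa].

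The proof corrects the valuation of the discriminant by a bounded term, which makes it a convex function on the Bruhat–Tits tree. We then bound from below the sum of its slopes in any three directions. This use of convexity is modelled on Rumely's work on minimal resultants [Ru]; see also [HS]. The word "level" is borrowed from [CFS].

**Notation.** The valuation of $K$ is $\nu$, and $\pi$ is a uniformizer with $\nu(\pi)=1$. No assumption is made on $k$. The hyperelliptic involution is $\sigma$. We write $X\vee X'$ for the smallest normal model dominating two models $X$ and $X'$.

## 1. Minimal Weierstrass models

In this section we fix $r,d\ge2$. We put $s=1$ if $d$ is even and $s=2$ if $d$ is odd.

### 1.1. Weierstrass models

An *equation of type $(r,d)$* is a polynomial
$$F=y^r+A_1(x)y^{r-1}+\dots+A_r(x),\qquad A_i=\sum_{j\le id}a_{ij}x^j\in K[x].$$
It defines a projective curve $C$ in the total space of $\mathcal O_{\mathbb P^1}(d)$. We assume that $C$ is smooth and that $F$ is separable in $y$. For $r=2$ we write $F=y^2+Qy-P$, with $Q=\sum b_jx^j$ and $P=\sum a_jx^j$, and the genus is $g=d-1$.

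The other equations of $C$ come from the substitutions
$$x=\frac{\alpha x'+\beta}{\gamma x'+\delta},\qquad y=\frac{uy'+H(x')}{(\gamma x'+\delta)^d},\qquad u\in K^*,\ \deg H\le d. \tag{1.1}$$
The *level* of an equation is an integer, defined up to a common additive constant by
$$\ell(F')=\ell(F)+d\,\nu(\alpha\delta-\beta\gamma)-2\nu(u).$$

The level measures the discriminant. Over $\mathbb C$, let $I$ be the variety of pairs consisting of an equation and a singular point of its curve. It is an affine bundle over the total space of $\mathcal O(d)$. The surface $\mathbb P(1,1,d)$ embedded by $\mathcal O(rd)$ contains no line. By projective biduality [GKZ, Ch. 1, §1], $I$ therefore maps properly and birationally onto a hypersurface in the space of equations. Let $\Delta\in\mathbb Z[a_{ij}]$ be a primitive irreducible equation of this hypersurface.

The locus of singular equations is closed over $\mathbb Z$, so $\Delta(F)\neq0$ for smooth $C$ in any characteristic. Substitution (1.1) preserves the hypersurface, so it multiplies $\Delta$ by a character $(\alpha\delta-\beta\gamma)^au^{-b}$. Here $b>0$, and $2a=db$ because scalars act trivially. Thus $\nu(\Delta(F))$ is an increasing affine function of $\ell(F)$. For $r=2$ we recover the usual discriminant
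$$\Delta=\pm2^{-4d}\operatorname{disc}_{2d}(Q^2+4P),$$
whose non-vanishing is equivalent to smoothness [L96, §2].

The smooth models $Z$ of $\mathbb P^1_K$ are the vertices of a tree. The neighbors of $Z$ correspond to the points of $Z_k(k)$. Every chain $Z_0,\dots,Z_n$ in the tree admits a function $x$ such that $x/\pi^i$ is a coordinate on $Z_i$ for all $i$. This follows from the theory of elementary divisors.

Given $Z$, consider the equations with coefficients in $\mathcal O_K$ for which $x$ is a coordinate on $Z$. Let $\ell(Z)$ be their least level. Two such equations of level $\ell(Z)$ with the same $x$ satisfy $y=uy'+H(x)$ with $u$ a unit. Then $H$ is integral over $\mathcal O_K[x]$, so $H\in\mathcal O_K[x]$. Hence these equations all define the same model $W\to Z$, the *Weierstrass model over $Z$*. For $r=2$ it is the normalization of $Z$ in $K(C)$, by Lemma 1.2 below.

The model $W$ is *minimal* if $\ell(Z)$ is as small as possible. We write $M$ for the set of such vertices $Z$, and $m_C=|M|$.

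### 1.2. Chains of Weierstrass models

For $t\in\mathbb Q$, let $v_t$ be the valuation of $K(x)$ given by $v_t(\sum c_jx^j)=\min_j(\nu(c_j)+jt)$. Put
$$w_F(t)=\min_i v_t(A_i)/i.$$
This function is concave and non-decreasing. Its value at $t$ is the least valuation of a root of $F$, for any extension of $v_t$ to an algebraic closure of $K(x)$.

The graded ring of $K[x]$ for $v_t$ is $G_t=k[\Pi^{\pm1},X]$, where $\Pi$ and $X$ are the initial forms of $\pi$ and $x$. Set
$$\operatorname{in}_tF=Y^r+\sum_{v_t(A_i)=iw_F(t)}\operatorname{in}_t(A_i)\,Y^{r-i}\in G_t[Y].$$
Write $F^H=F(x,y+H)$. We call $F$ *adapted at $t$* if $w_{F^H}(t)\le w_F(t)$ for all $H\in K(x)$.

**Lemma 1.1.**

1. *$F$ is adapted at $t$ if and only if $\operatorname{in}_tF$ is not of the form $(Y-h)^r$ with $h\in G_t$. In particular, $F$ is adapted at an integer $t$ if $w_F(t)\notin\mathbb Z$.*
2. *For every finite $S\subset\mathbb Q$ there is $H\in K[x]$ of degree at most $d$ such that $F^H$ is adapted at all points of $S$ and $w_{F^H}\ge w_F$ everywhere.*

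*Proof.* (1) If $v_t(H)<w_F(t)$, then $w_{F^H}(t)=v_t(H)$. Otherwise $w_{F^H}(t)\ge w_F(t)$. Let $h$ be the class of $H$ in degree $w_F(t)$. The inequality is strict exactly when $(\operatorname{in}_tF)(Y+h)=Y^r$. Such an $h$ is integral over the normal domain $G_t$, so it belongs to $G_t$.

(2) Suppose $\operatorname{in}_tF=(Y-h)^r$ for some $t\in S$. Let $\kappa$ be the largest power of $\operatorname{char}k$ dividing $r$, with $\kappa=1$ in characteristic zero. Then
$$\operatorname{in}_t(A_\kappa)=-(r/\kappa)h^\kappa.$$
Write $h=\sum\bar c_j\Pi^{m_j}X^j$ with units $c_j$, and put $H=\sum c_j\pi^{m_j}x^j$. For each $j$ that occurs, the coefficient of $x^{\kappa j}$ in $A_\kappa$ has valuation $\kappa m_j$. Hence $\deg H\le d$, and
$$v_{t'}(H)\ge v_{t'}(A_\kappa)/\kappa\ge w_F(t')\qquad\text{for every }t'.$$
So passing to $F^H$ increases $w_F(t)$ and decreases no value of $w_F$.

For each $t\in S$, the values $w_F(t)$ lie in a discrete subgroup of $\mathbb Q$. They are bounded above by $v_t(\operatorname{disc}_yF)/r(r-1)$, which is invariant under translation of $y$. The process therefore stops. ∎

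**Lemma 1.2.** *Let $r=2$ and let $F$ be adapted at $t$. Let $R$ be the valuation ring of $v_t$, with uniformizer $\varpi$, and put $m=w_F(t)/v_t(\varpi)$. Then $R[y/\varpi^{\lfloor m\rfloor}]$ is integrally closed. Its ramification index over $R$ is $2$ if and only if $m\notin\mathbb Z$.*

*Proof.* Put $z=y/\varpi^{\lfloor m\rfloor}$. If $m\notin\mathbb Z$, the equation of $z$ is Eisenstein. If $m\in\mathbb Z$, its reduction is not a square, because $F$ is adapted. Then $R[z]/(\varpi)$ is reduced, so $\varpi$ locally generates each maximal ideal of $R[z]$. ∎

For $r=2$, Serre's criterion now shows that Weierstrass models are normal.

Let $\varepsilon(Z)$ be the maximum of $2w_F(0)$ over the equations $F$ of the model $W$ over $Z$. We have $0\le\varepsilon(Z)<2$, since otherwise $y$ could be divided by $\pi$. For $r=2$, $\varepsilon(Z)$ is $0$ if $W_k$ is reduced and $1$ otherwise. Define
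$$\psi(Z)=\ell(Z)-\varepsilon(Z).$$

Let $Z_i$ be the vertex with coordinate $x/\pi^i$. If $F$ is adapted at $i$, the model $W_i$ over $Z_i$ has coordinates $x/\pi^i$ and $y/\pi^{\lfloor w_F(i)\rfloor}$. Therefore
$$\ell(Z_i)=\ell(F)+di-2\lfloor w_F(i)\rfloor,\qquad \psi(Z_i)=\ell(F)+di-2w_F(i). \tag{1.2}$$

**Proposition 1.3.**

1. *$\psi$ is convex along every chain, and $\ell(Z)-\ell(Z')\equiv d\cdot\operatorname{dist}(Z,Z')\pmod 2$.*
2. *A vertex minimizes $\psi$ if no neighbor has a smaller value, or if some neighbor has the same value.*
3. *A vertex $Z$ minimizing $\psi$ belongs to $M$ if $\varepsilon(Z)=0$ or if $d$ is even.*

*Proof.* By Lemma 1.1, one equation is adapted along any given chain. So (1) follows from (1.2) and the concavity of $w_F$.

Part (2) follows from convexity. For its second case, note that every vertex lies on a chain beginning with a given edge, in one of its two orientations.

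For (3), we have $\ell(Z')\ge\psi(Z)=\ell(Z)-\varepsilon(Z)>\ell(Z)-2$ for all $Z'$. When $d$ is even, all levels have the same parity. ∎

### 1.3. Multiplicities

Let $Z'$ be the neighbor of $Z$ corresponding to $q\in Z_k(k)$. Define the *multiplicity* $\mu(q)$ by
$$\psi(Z')-\psi(Z)=d-2\mu(q).$$
For $r=2$, the number $2\mu(q)$ is $\lambda-\varepsilon$ in Liu's notation.

Choose an equation $F$ of $W$ adapted at $0$. Setting $\Pi=1$ in $\operatorname{in}_0F$ gives a polynomial $\Phi=Y^r+\sum B_iY^{r-i}\ne Y^r$. We regard $B_i$ as a binary form of degree $id$ over $k$.

**Lemma 1.4.**

1. *For each $q$ there is a form $h_q$ of degree $d$ such that, for all $i$, the coefficient of $Y^{r-i}$ in $\Phi(Y+h_q)$ vanishes at $q$ to order at least $i\mu(q)$. If $\varepsilon(Z)\ne0$, one can take $h_q=0$.*
2. *For three distinct neighbors $Z'_1,Z'_2,Z'_3$ of $Z$,*
$$\sum_{j=1}^3\bigl(\psi(Z'_j)-\psi(Z)\bigr)\ge\begin{cases}d&\text{if }\varepsilon(Z)\neq0,\\ d-1&\text{if }\varepsilon(Z)=0.\end{cases}$$

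*Proof.* (1) Move $q$ to $x=0$ and choose $F^H$ adapted at $0$ and $1$. Then $v_0(H)\ge w_F(0)$, and this inequality is strict if $w_F(0)\notin\mathbb Z$. Let $h_q$ be the class of $H$ in degree $w_F(0)$. By (1.2), $\mu(q)=w_{F^H}(1)-w_{F^H}(0)$. It remains to apply the inequality $\operatorname{ord}_0\operatorname{in}_0(A)\ge v_1(A)-v_0(A)$ to the coefficients $A$ of $F^H$.

(2) We may take the three points to be $0,1,\infty$. Let $\Sigma$ be the sum of their multiplicities. We must show that $\Sigma\le d$, respectively $\Sigma\le d+\frac12$. If $\varepsilon(Z)\ne0$, it suffices to count the zeros of a nonzero $B_i$.

Let $\varepsilon(Z)=0$. Suppose first that $\Phi$ has two distinct roots in an algebraic closure of $k(x)$. The monic polynomial whose roots are the differences of the roots of $\Phi$ then has a nonzero non-leading coefficient. This coefficient is a translation-invariant polynomial in the $B_i$, isobaric of some weight $m\ge1$. So it is a form of degree $md$ which vanishes to order at least $m\mu(q)$ at each $q$. Thus $\Sigma\le d$.

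Otherwise $\Phi$ has a single root, which is not in $k(x)$ because $F$ is adapted. Then $\operatorname{char}k=p>0$ and $\Phi=(Y^\kappa-B)^{r/\kappa}$. Here $\kappa>1$ is a power of $p$, and $B$ is a form of degree $\kappa d$ that is not a $p$-th power. By (1), $B-h_q^\kappa$ vanishes to order at least $\kappa\mu(q)$ at $q$.

If $dB/dx\ne0$, this derivative has degree at most $\kappa d-\kappa\mu(\infty)-1$. It vanishes to order at least $\kappa\mu(q)-1$ at $q=0,1$. Hence $\Sigma\le d+1/\kappa$.

If $dB/dx=0$, some coefficient of $B$ is not in $k^p$. Choose a derivation $\partial$ of $k$ that does not kill it, and apply $\partial$ to forms coefficientwise. This operation kills $h_q^\kappa$ and does not lower orders of vanishing at $0,1,\infty$. Counting the zeros of $\partial B\ne0$ gives $\Sigma\le d$. ∎

### 1.4. Extremal and inner minimal models

**Theorem 1.5.** *Suppose $d=3$, or $d\ge5$, or $(r,d)=(2,4)$. Then there is a chain $Z_0,\dots,Z_n$ with $s\mid n$ such that*
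$$M=\{Z_i: 0\le i\le n,\ s\mid i\}.$$
*Moreover, $W_0$ has an equation $F$, adapted at $0,\dots,n$, such that $x/\pi^i$ and $y/\pi^{di/2}$ are coordinates of $W_i$ whenever $Z_i\in M$.*

*Proof.* Normalize the level so that $\ell=0$ on $M$. Let $T$ be the union of the chains joining elements of $M$. We have $\psi\le0$ on $M$, hence on $T$ by convexity. Thus $\ell=\psi+\varepsilon\in\{0,1\}$ on $T$. By parity, a vertex of $T$ is in $M$ exactly when its distance to a fixed element of $M$ is divisible by $s$.

Suppose that $Z\in T$ has three neighbors $Z'_j$ in $T$, and put $\delta_j=\psi(Z'_j)-\psi(Z)$. If $\varepsilon(Z)=0$, then $\psi(Z)\ge0$. So all $\delta_j\le0$, contrary to Lemma 1.4. Hence $\varepsilon(Z)\ne0$, and the same lemma gives $\sum\delta_j\ge d$. We show that this is impossible.

- If $d$ is even, then $\delta_j\le-\psi(Z)=\varepsilon(Z)$. So $\sum\delta_j<6$, and $\sum\delta_j\le3$ when $r=2$.
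- If $d$ is odd and $\ell(Z)=1$, then $\delta_j\le-\psi(Z)<1$. So $\sum\delta_j<3$.
- If $d$ is odd and $\ell(Z)=0$, then $Z'_j\notin M$. So $Z'_j$ has a second neighbor in $T$, and convexity gives $\delta_j\le-\psi(Z)/2<1$. Again $\sum\delta_j<3$.

Thus $T$ has no branch vertex.

Take $Z_0,Z_n\in M$ at distance $n$, and an equation $F$ of $W_0$ adapted along the chain between them. Since $\psi\le0$ on this chain, (1.2) and concavity give
$$w_F(t)\ge dt/2\qquad(0\le t\le n). \tag{1.3}$$
Equivalently, $\nu(a_{ij})\ge n\max(0,id/2-j)$ for all $i,j$. In particular $\pi^n$ divides the coefficients of $1$, $x$ and $y$ in $F$. The polynomial $\Delta$ vanishes when these three coefficients do, so $n\le\nu(\Delta_C)$.

Hence $T$ is a finite chain, and we take $Z_0,Z_n$ to be its ends. For $s\mid i$, the coordinates in the statement give an equation of level $0$, which is integral by (1.3). ∎

As in [L26], we call $W_0$ and $W_n$ *extremal*, and the other minimal models *inner*.

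**Remark 1.6.** Conversely, let $F$ satisfy (1.3), with $n\ge1$ and $s\mid n$. Suppose that
$$Y^r+\sum_{id\text{ even}}\bar a_{i,id/2}X^{id/2}Y^{r-i}$$
is not of the form $(Y-h)^r$. Then $w_F(t)=dt/2$ on $[0,n]$. The displayed polynomial is $\operatorname{in}_tF$ for $0<t<n$. For the weights $(2,d)$ on $(X,Y)$, it is the lowest part of $\operatorname{in}_0F$ and the highest part of $\operatorname{in}_nF$. So $F$ is adapted on $[0,n]$, and $Z_0,Z_n\in M$ by Proposition 1.3.

**Example 1.7.** The theorem fails for every other pair $r,d\ge2$, over every $K$. Smooth separable equations are $\pi$-adically dense. Choose one close to
$$y^{r-2}\bigl(y^2-\pi x(x-1)\bigr)\quad(d=2),\qquad y^{r-3}\bigl(y^3-\pi^2x^4(x-1)^4\bigr)\quad(d=4,\ r\ge3).$$
Then $w_F(0)$ is $1/2$, respectively $2/3$, so $F$ is adapted at $0$. Lemma 1.4(1) gives $\mu(q)\le d/2$ for all $q$. Hence $Z_0\in M$ by Proposition 1.3. At each of the three neighbors given by $q=0,1,\infty$, dividing $y$ by $\pi^{d/2}$ gives an integral equation of the same level. So these three neighbors are also in $M$.

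For $r=2$, put $e(t)=2w_F(t)-dt$. Set $b_{d/2}=0$ when $d$ is odd.

**Proposition 1.8.** *In Theorem 1.5, suppose $r=2$ and $n\ge1$.*

1. *If $g$ is even, then $e=0$ on $[0,n]$. In particular $a_d$ is a unit and the minimal models have reduced closed fibers.*
2. *If $g$ is odd and some $(W_i)_k$ is non-reduced, then all inner models have non-reduced closed fibers.*
3. *Let $g$ be odd, with $i_0,i_1,N$ as in the introduction. If $N\ge2$, then $e$ is constant on $[i_0,i_1]$. Its value is $0$ in type II and $1$ in type III.*

*Proof.* The function $e$ is concave and non-negative on $[0,n]$. With $\ell=0$ on $M$, we have $e(i)=\varepsilon(Z_i)-\ell(Z_i)$.

If $g$ is even, then $n\ge2$ and $\ell(Z_1)=1$. So $e(1)\le0$, which forces $e=0$. As $d$ is odd, only the term $a_dx^d$ can give $2w_F$ the slope $d$, so $a_d$ is a unit.

If $g$ is odd, then $e(i)=\varepsilon(Z_i)\in\{0,1\}$. A non-negative concave function that vanishes at an interior point is zero, which gives (2). A concave function with three equal values is constant between them, which gives (3). ∎

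### 1.5. Number of minimal Weierstrass models

Put $c=(r-1)\,rd\,(rd-2)/4$. For $r=2$ this is $g(g+1)$.

**Theorem 1.9.** *Under the hypothesis of Theorem 1.5,*
$$m_C\le1+\frac{\nu(\Delta_C)}{sc}.$$
*Over $\mathbb C[[\pi]]$, equality occurs for every value of $m_C$.*

*Proof.* Give $a_{ij}$ the weight $\max(0,id-2j)$. We claim that the part $\Delta^*$ of $\Delta$ of lowest weight has weight $2c$.

Substitute $a_{ij}=a^*_{ij}\tau^{\max(0,id-2j)}$, with general $a^*_{ij}\in\mathbb C$. By Bertini's theorem, the curve at $\tau=0$ is singular only at $x=y=0$. Since $I$ is proper and birational over $\{\Delta=0\}$, the projection formula gives
$$\operatorname{ord}_\tau\Delta=\dim_{\mathbb C}\mathbb C[[\tau,x,y]]/(F,F_x,F_y).$$
For the weights $(1,2,d)$ on $(\tau,x,y)$, the lowest part of $F$ is
$$F^*=y^r+\sum_{2j\le id}a^*_{ij}\tau^{id-2j}x^jy^{r-i},$$
of weight $rd$. At $\tau=1$ it defines a smooth affine curve, again by Bertini. At $\tau=0$ it is squarefree and quasi-homogeneous. Hence $F^*,F^*_x,F^*_y$ vanish together only at the origin. The weighted Bézout formula gives
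$$\operatorname{ord}_\tau\Delta=\frac{rd\,(rd-2)(rd-d)}{2d}=2c,$$
which proves the claim.

Now let $F$ be an equation over $\mathcal O_K$ satisfying (1.3), with $n\ge1$ and $s\mid n$. Write $a_{ij}=\pi^{n\max(0,id/2-j)}a^*_{ij}$ with $a^*_{ij}\in\mathcal O_K$. Then
$$\Delta(F)\equiv\pi^{nc}\Delta^*(a^*)\pmod{\pi^{nc+1}}. \tag{1.4}$$
This proves the bound, because $m_C=1+n/s$. Over $\mathbb C[[\pi]]$, general constants $a^*_{ij}$ give equality by Remark 1.6. Curves with good reduction give equality with $m_C=1$. ∎

For $r=2$ we can factor $\Delta^*$. In terms of the starred coefficients, put
$$Q^-=\sum_{j\le d/2}b^*_jx^j,\quad P^-=\sum_{j\le d}a^*_jx^j,\quad Q^+=\sum_{j\le d/2}b^*_{d-j}x^j,\quad P^+=\sum_{j\le d}a^*_{2d-j}x^j.$$
Regard $y^2+Q^\pm y=P^\pm$ as equations of type $(2,\lceil d/2\rceil)$, with discriminants $\Delta^\pm$. Their reductions are curves $\Gamma^\pm$ of arithmetic genus $\lfloor g/2\rfloor$. When $Z_0,Z_n\in M$, the affine part of $\Gamma^+$ is $(W_0)_k\setminus\{x=0\}$, and that of $\Gamma^-$ is $(W_n)_k\setminus\{x/\pi^n=\infty\}$.

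**Lemma 1.10.** *If $d$ is even, then $\Delta^*=\pm(b_{d/2}^2+4a_d)^2\Delta^+\Delta^-$. If $d$ is odd, then $a_d^2\Delta^*=\pm\Delta^+\Delta^-$.*

*Proof.* These are polynomial identities, so we may use the general family over $\mathbb C[[\tau]]$ from the preceding proof. The polynomials $G^\pm=(Q^\pm)^2+4P^\pm$ have degree $d$ and leading coefficient $\gamma=b_{d/2}^2+4a_d$. As $\tau\to0$, half of the roots of $Q^2+4P$ tend to the inverses of the roots of $G^+$. The other half are asymptotic to $\tau^2$ times the roots of $G^-$. The formula for the discriminant in terms of the roots gives
$$\Delta^*=\pm2^{-4d}\gamma^2\operatorname{disc}_d(G^+)\operatorname{disc}_d(G^-).$$
Up to sign, $\Delta^\pm=2^{-2d}\operatorname{disc}_d(G^\pm)$ for even $d$. For odd $d$ we have $\Delta^\pm=2^{-2d-2}\gamma^2\operatorname{disc}_d(G^\pm)$ and $\gamma=4a_d$. ∎

**Example 1.11.** Let $K$ be arbitrary, let $g\ge2$, and let $n$ be a positive multiple of $s$. Choose the starred coefficients so that $\Gamma^+$ and $\Gamma^-$ are both the following smooth curve:

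- $y^2=f(x)$, with $f$ separable of degree $d$, if $\operatorname{char}k\ne2$;
- $y^2+y=x^d$, if $\operatorname{char}k=2$ and $d$ is odd;
- $y^2+x^{d/2}y=x$, if $\operatorname{char}k=2$ and $d$ is even.

By (1.4) and Lemma 1.10, $\nu(\Delta(F))=ng(g+1)$. By Remark 1.6, $Z_0,Z_n\in M$. Hence $m_C=1+n/s$, and the bound is attained.

## 2. Applications to regular models and stable reduction

From now on $r=2$ and $d=g+1\ge3$. We use the standard theory of arithmetic surfaces from [L02, Ch. 8–10]: desingularization, adjunction and Castelnuovo's criterion.

A component $E$ of the closed fiber of a normal model has a normalized valuation $v_E$ and a multiplicity $m_E=v_E(\pi)$. We say that $E$ *lies over* the vertex $Z$ if $v_E/m_E$ extends the valuation of $Z_k$. By Zariski's main theorem, a normal model $X$ dominates a normal model $Y$ exactly when every component of $Y_k$ occurs in $X_k$.

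### 2.1. Components and dualizing sheaves

**Lemma 2.1.** *If $m_E=1$ and $k$ is algebraically closed in $k(E)$, then $E$ lies over a vertex.*

*Proof.* Start from a coordinate $x$ with $v_E(x)\ge0$. If its residue is transcendental over $k$, we are done. Otherwise the residue is some $\bar a\in k$, and we replace $x$ by $(x-a)/\pi$. If this never stopped, $K$ would be dense in $K(x)$ for $v_E$. Then $k(E)$ would be algebraic over $k$, which is absurd. ∎

Let $W$ be the Weierstrass model over $Z$, and let $f:X\to W$ be a desingularization. Write
$$f^*\omega_W=\omega_X\Bigl(\sum_E c_EE\Bigr),$$
where $c_E=0$ unless $f$ contracts $E$. The sheaf $\omega_W$ is the pullback of $\mathcal O_Z(g-1)$. Away from $x=\infty$ it is generated by $\eta=dx/(2y+Q)$.

**Lemma 2.2.** *Let $F$ be an equation of $W$ adapted at $t>0$, and suppose that $v_E/m_E$ extends $v_t$. If $t\in\mathbb Z$, then $c_E=m_E(\lfloor w_F(t)\rfloor-t)$. If $t=\frac12$ and $m_E=2$, then $c_E=2w_F(\frac12)-2$.*

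*Proof.* For $t\in\mathbb Z$, the sheaf $\omega_{W_t}$ is generated at the generic point of $E$ by $\pi^{\lfloor w_F(t)\rfloor-t}\eta$.

The valuation $v_{1/2}$ belongs to the divisor $x=0$ of $\operatorname{Spec}\mathcal O_K[x,u]/(x^2u-\pi)$. The dualizing sheaf of this scheme is generated by $dx/x^2$. If $m_E=2$, Lemma 1.2 shows that $m=2w_F(\frac12)$ is an integer and that $y/x^m$ generates the normalization at this divisor. So $\omega_X$ is generated at the generic point of $E$ by $x^{m-2}\eta$, and $v_E(x)=1$. ∎

**Lemma 2.3.** *Let $\Gamma$ be a component not contracted by $f$, and let $E$ be a contracted component with $m_E=1$. Suppose they meet transversally at a point $\tilde p$ that lies on no other component and maps to $q\in Z_k(k)$. Let $\rho_0\le2$ be the ramification index of $\Gamma\to Z_k$ at $\tilde p$.*

*Then $E$ lies over a vertex $Z'$ in the direction $q$, at a distance $t$ from $Z$ with $1\le t\le\rho_0$, and*
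$$2c_E=(g-1)t-\bigl(\ell(Z')-\ell(Z)\bigr). \tag{2.1}$$

*Proof.* Let $u,v$ be local equations of $E,\Gamma$ at $\tilde p$. Then $\pi$ is a unit times $uv^{m_\Gamma}$. Every coordinate $x$ of $Z$ vanishing at $q$ satisfies $1\le v_E(x)\le\rho_0$, as one sees by restricting to $\Gamma$. Choose $x$ with $t=v_E(x)$ maximal. We claim that the residue of $x/\pi^t$ on $E$ is transcendental over $k$.

If $t=\rho_0$, then $x$ is a unit times $u^t$. So this residue has a pole at $\tilde p$.

If $t<\rho_0$, then $\rho_0=2$ and $\tilde p$ is a regular rational point of $E$. Hence $k$ is algebraically closed in $k(E)$. An algebraic residue would be some $\bar a\in k$, and $x-a\pi^t$ would contradict the choice of $x$.

Thus $E$ lies over $Z_t$. Formula (2.1) follows from Lemma 2.2 and (1.2). ∎

### 2.2. Minimal regular models

Call $C$ *exceptional* if $g$ is odd and $C$ has an equation satisfying, for all $j$,
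$$\nu(a_0)=d+1,\qquad\nu(a_{2d})=1,\qquad2\nu(a_j)+j\ge2d+2,\qquad2\nu(b_j)+j\ge d+1. \tag{2.2}$$
An example in characteristic zero is $y^2=\pi x^{2d}+\pi^{d+1}$.

**Theorem 2.4.** *If $m_C\ge2$ and $C$ is not exceptional, then $\mathcal C$ dominates all minimal Weierstrass models. If $C$ is exceptional, then $m_C=2$ and $\mathcal C$ dominates neither of the two.*

*Proof.* Let $W$ be minimal, over the vertex $Z$, and suppose $m_C\ge2$. Choose $x$ vanishing at a point $q\in Z_k(k)$ that points toward another minimal model. Choose an equation $F$ of $W$ adapted at $0,\frac12,1$. Since $\psi(Z_1)\le\ell(Z)$, we have $w_F(1)\ge d/2>1$. So $F\in(\pi,x,y)^2$. Thus $W$ has a single point above $q$, and it is singular there.

Suppose that $\mathcal C$ does not dominate $W$. Then the minimal desingularization $f:X\to W$ contains an exceptional curve $\Gamma\simeq\mathbb P^1_{k'}$, which $f$ does not contract. Let $\rho$ be the degree of $\Gamma\to Z_{k'}$. Taking degrees on $\Gamma$ over $k'$, we have $\Gamma^2=\omega_X\cdot\Gamma=-1$. Hence
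$$\sum_{E\ne\Gamma}m_E\,(E\cdot\Gamma)=m_\Gamma,\qquad\sum_Ec_E\,(E\cdot\Gamma)=\rho(g-1)+1. \tag{2.3}$$
Take a point $\tilde p\in\Gamma$ above $q$. Since its image in $W$ is singular, it lies on a contracted component $E$.

If $m_\Gamma=1$, then $E$ is the only other component meeting $\Gamma$, and $m_E=E\cdot\Gamma=1$. Lemma 2.3 gives $c_E\le\rho(g-1)/2$, contradicting (2.3).

So $m_\Gamma=2$, and $\Gamma\to Z_k$ is an isomorphism. The function $x$ has a simple zero on $\Gamma$ and vanishes on all the other components through $\tilde p$. Hence $E$ is the only such component, it is transversal to $\Gamma$, and $x$ is a local equation of $E$.

If $m_E=1$, then by (2.3) exactly one further component $E'$ meets $\Gamma$, and $m_{E'}=E'\cdot\Gamma=1$. Lemma 2.3 gives $c_E+c_{E'}\le g-1$, again contradicting (2.3).

Therefore $m_E=2$ and $c_E=g$. The function $x^2/\pi$ restricted to $E$ has a pole at $\tilde p$, so $v_E/2$ extends $v_{1/2}$. Lemma 2.2 gives $2w_F(\frac12)=d+1$, whence $2w_F(1)\ge d+1$. Minimality of $W$ gives $2\lfloor w_F(1)\rfloor\le d$. So $d$ is even and $2w_F(1)=d+1$.

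We also have $2w_F(0)=1$, and the slopes of $2w_F$ lie in $[0,2d]$. It follows that
$$2w_F(t)=\min(1+2dt,\ d+1)\qquad(0\le t\le1).$$
Both constant terms are odd, so both linear pieces come from $P$. This is (2.2).

Conversely, assume (2.2) with $d$ even. Then $2w_F(0)=1$ and $2w_F(1)=d+1$. So $F$ is adapted at $0$ and $1$, and $\psi(Z_0)=\psi(Z_1)$. By Proposition 1.3, $W_0$ and $W_1$ are minimal.

The reduction of $P/\pi$ is a nonzero multiple of $x^{2d}$, and $\pi\mid Q$. So $W_0$ is regular away from $x=\pi=0$. By the first paragraph, $Z_0$ has no other neighbor in $M$. The substitution $x=\pi/x'$, $y=\pi^{d/2}y'/x'^d$ preserves (2.2) and exchanges the two models. Hence $m_C=2$.

Blow up $x=\pi=0$ in $Z_0$, and then blow up the resulting node. At the node on the strict transform of $(Z_0)_k$, local parameters are $x$ and $u=\pi/x^2$. By (2.2), the function $z=y/x^{d+1}$ satisfies $z^2+u\beta z=u\alpha$, with $\beta$ regular and $\alpha$ a unit. The normalization in $K(C)$ is thus regular there, with parameters $x,z$, and $\pi$ is a unit times $x^2z^2$.

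The line over $Z_0$ has multiplicity $2$. It meets the rest of the fiber only at this point, transversally, in a component of multiplicity $2$. So it is an exceptional curve on a regular model, and it does not occur in $\mathcal C$. The same holds for $Z_1$ by symmetry. ∎

**Theorem 2.5.** *Suppose $N\ge2$, and put $Y=W_{i_0}\vee W_{i_1}$. Then $\mathcal C$ is the minimal desingularization of $Y$.*

*The fiber of $\mathcal C$ over the node of $Z_{i_0}\vee Z_{i_1}$ is the chain described in Theorem 0.3(2), and $\mathcal C_k$ has normal crossings along it. Its components are $(-2)$-curves. They include the strict transforms of the closed fibers of all minimal $W_i$ with $i_0<i<i_1$.*

*In type I, $Y$ is semi-stable of thickness $n/2$ above the node. In type II, $k'=k[z]/(z^2+\bar b_{d/2}z-\bar a_d)$.*

*Proof.* The curve is not exceptional, so the first assertion follows from Theorem 2.4.

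Renumber so that $i_0=0$, and rescale $F$ accordingly. The local ring $A$ of the node is a localization of $\mathcal O_K[x,x']/(xx'-\pi^N)$. A Laurent polynomial $G$ with $v_0(G),v_N(G)\ge0$ lies in $A$, and its residue is that of its constant coefficient. The minimal resolution $\tilde Z$ of the node has exceptional fiber $D=\bigcup_{0<i<N}(Z_i)_k$. In each type we use Proposition 1.8.

*Type I.* Put $z=y/x^{g/2}$. Then $z^2+\beta z=x\alpha$, where $\alpha=P/x^d\in A^*$ and $\beta=Q/x^{g/2}$. By (1.3) we can write $\beta=x\beta_1+\pi^{n/2}\beta_2$ with $\beta_1,\beta_2\in A$. With $z'=\pi^{n/2}/z$ we obtain
$$x(\alpha-\beta_1z)=z^2(1+\beta_2z'),\qquad x'(1+\beta_2z')=\alpha z'^2-\pi^{n/2}\beta_1z'.$$
So $A[z,z']$ is finite over $A$ and local, with maximal ideal $(\pi,z,z')$ and residue field $k$.

Its completion is a two-dimensional quotient of the two-dimensional normal domain $\widehat{\mathcal O}_K[[z,z']]/(zz'-\pi^{n/2})$, so the two rings are equal. Thus $A[z,z']$ is the local ring of $Y$, which is semi-stable of thickness $n/2$. The resolution is a chain of $n/2-1$ lines, with coordinates $z/\pi^j$. Since $x$ is a unit times $z^2$, the $j$-th line lies over $Z_{2j}$.

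*Type II.* Put $z=y/x^{d/2}$. Then
$$z^2+\beta z=\alpha,\qquad\beta=Q/x^{d/2}\in A,\quad\alpha=P/x^d\in A. \tag{2.4}$$
The algebra $k'$ is reduced because $F$ is adapted at $1$. In the double cover of $\tilde Z$ defined by (2.4), the inverse image of $D$ is $D\otimes_kk'$. Each $(Z_i)_k\otimes k'$ with $0<i<N$ is a regular Cartier divisor, so the cover is regular along it. The fibers over the nodes of $\tilde Z_k$ are reduced, so the crossings are normal. All the new components are $(-2)$-curves, so this is the minimal resolution.

*Type III.* Here $\nu(a_d)=1$, and $v_t(Q)\ge dt/2+1$ for $t=0,N$. So $z=y/x^{d/2}$ satisfies $z^2+\pi\beta z=\pi\alpha$, with $\beta\in A$ and $\alpha\in A^*$. Thus $\pi$ is a unit times $z^2$ above $D$.

Away from the nodes of $\tilde Z_k$, the cover is regular and contributes $N-1$ lines of multiplicity $2$. Over each of the $N$ nodes it has the form $z^2=uv$. One blow-up resolves this point and inserts a line of multiplicity $2$, transversal to its two neighbors. We obtain a chain of $2N-1$ lines, all of them $(-2)$-curves. ∎

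**Example 2.6.** Let $\mathcal O_K=\mathbb C[[\pi]]$ and let $g$ be odd. Take a smooth equation close to $y^2=\pi x^{d-1}(x^2+\pi)$. It is adapted at $-1,0,1,2$, and $e(t)=\min(1+t,2-t)$ on $[-1,2]$. By Propositions 1.3 and 1.8, $M=\{Z_{-1},Z_0,Z_1,Z_2\}$. So $m_C=4$ and $N=1$.

Over the node, $W_0\vee W_1$ has equation $z^2=xx'(x+x')$ up to terms of higher order. This is a $D_4$ singularity, whose resolution is not a chain.

For even $g$, call $p\in\mathcal C_k(k)$ *central* if $\mathcal C_k=D+D'$ for effective divisors of arithmetic genus $g/2$ whose scheme-theoretic intersection is the reduced point $p$. Since $D^2=-1$, the genus condition says that $\omega_{\mathcal C}\cdot D=g-1$.

**Theorem 2.7.** *If $g$ is even, then $\mathcal C_k$ has exactly $m_C-1$ central points.*

*Proof.* Suppose that $\mathcal C_k=D+D'$, with $D\cap D'$ a reduced rational point $p$. Let $\Gamma\subset D$ and $E\subset D'$ be the components through $p$. Every other component has intersection number $0$ with $D$. So if $\Gamma$ is the only component of a Weierstrass model $W$, the morphism $\mathcal C\to W$ gives
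$$\omega_{\mathcal C}\cdot D=2g-2-c_E. \tag{2.5}$$
At each of the $n/2$ nodes of the chain in Theorem 2.5, formula (2.1) gives $c_E=g-1$. These nodes are therefore central.

Conversely, let $p$ be central. We first show that $\sigma$ preserves $D$ and $D'$. The sets $D\setminus\{p\}$ and $D'\setminus\{p\}$ are the connected components of $\mathcal C_k\setminus\{p\}$. If $\sigma p=p$ and $\sigma D\ne D$, then $\sigma D=D'$. If $\sigma p\ne p$, we may assume $\sigma p\in D'$. Then $D$ lies in $\sigma D$ or in $\sigma D'$. The first inclusion would be an equality and would give $\sigma p\in D$, so the second holds. In both cases $D\cap\sigma D\subset\{p\}$.

The map from $D$ to its image in $\mathcal C/\langle\sigma\rangle$ is then an isomorphism away from $p$. This quotient is a normal model of $\mathbb P^1_K$, so it is dominated by an iterated blow-up of $\mathbb P^1_{\mathcal O_K}$ at closed points. Hence $H^1(\mathcal O)$ vanishes on it and on all its closed subschemes. It follows that $H^1(D,\mathcal O_D)=0$, contradicting $p_a(D)=g/2$.

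So $\sigma$ preserves $\Gamma$ and $E$. By Lemma 2.1 they lie over vertices $Z$ and $Z'$, and they are the only components of the corresponding Weierstrass models. By (2.5), $c_E=g-1$. With $t=\operatorname{dist}(Z,Z')$, formula (2.1) becomes
$$\ell(Z')-\ell(Z)=(t-2)(g-1).$$
Exchanging $D$ and $D'$ shows that $t=2$ and $\ell(Z)=\ell(Z')$.

In the notation of Lemma 2.3, $x$ and $\pi$ are units times $u^2$ and $uv$. Blowing up $p$ gives a component $E_1$ of multiplicity $2$ over $Z_1$, with $c_{E_1}=c_E-1=g-2$. Lemmas 1.2 and 2.2 give $w_F(1)=d/2$ for an adapted equation $F$. Hence $\psi(Z_1)=\psi(Z)$, and $Z,Z'\in M$ by Proposition 1.3. So $p$ is one of the nodes already found. ∎

### 2.3. Canonical models

The canonical model $\mathcal C^{\rm can}$ is obtained by contracting the components $\Gamma$ with $\omega_{\mathcal C}\cdot\Gamma=0$.

**Proposition 2.8.** *Suppose that $C$ has type I, or has type II with $n\ge2$ and $k'$ étale over $k$. Then the minimal Weierstrass models dominated by $\mathcal C^{\rm can}$ are exactly $W_0$ and $W_n$.*

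The condition on $k'$ is automatic if $k$ is perfect or $\operatorname{char}k\ne2$.

*Proof.* The inner models are contracted, by Theorem 2.5. By symmetry it remains to treat $W_0$. Suppose that a component $\Gamma$ over $Z_0$ has $\omega_{\mathcal C}\cdot\Gamma=0$. Over $k''=H^0(\Gamma,\mathcal O_\Gamma)$ we then have $p_a(\Gamma)=0$ and $\Gamma^2=-2$.

First let $C$ have type II, with $k''=k$ and with $\Gamma$ the only component over $Z_0$. The chain meets $\Gamma$ in $\operatorname{Spec}k'$, so no other component meets $\Gamma$. Thus $\Gamma$ agrees with $\Gamma^+$ away from $x=0$, and both curves are smooth above $x=0$. This gives $p_a(\Gamma)=(g-1)/2>0$, a contradiction.

In all other cases, $\Gamma$ meets the next component $E$ of the chain at a single $k''$-rational point. So $\Gamma\simeq\mathbb P^1_{k''}$. Exactly one further component $E'$ meets $\Gamma$, with $m_{E'}=E'\cdot\Gamma=1$, at a point $\tilde p$ that is not above $x=0$.

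The image of $\tilde p$ in $(Z_0)_k$ is rational. This is clear if $k''=k$. Otherwise $\sigma$ acts on $\Gamma=(Z_0)_k\otimes k'$ through $\operatorname{Gal}(k'/k)$, and it preserves $\tilde p$.

Let $\rho$ be the degree of $\Gamma\to(Z_0)_{k''}$. Then $c_E+c_{E'}=\rho(g-1)$. By Lemma 2.3, each term is at most $\rho(g-1)/2$, so equality holds for $E'$. By (2.1), $E'$ lies over a minimal vertex outside the chain. This contradicts Theorem 1.5. ∎

**Example 2.9.** The proposition fails in type III. Over $\mathbb C[[\pi]]$, take the genus $5$ curve
$$y^2=\pi(x^6+\pi^3)(1+\pi^{12}x^6).$$
Here $M=\{Z_{-2},Z_{-1},Z_0\}$. Blow up $Z_0$ twice, as in the proof of Theorem 2.4. At the new node, $(y/x^4)^2$ is a unit times $\pi/x^2$.

So on some regular model, the line over $Z_0$ meets exactly two other components, both transversally and both of multiplicity $2$. It is therefore a $(-2)$-curve, and $\mathcal C^{\rm can}$ does not dominate the extremal model $W_0$.

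### 2.4. Stable reduction

**Theorem 2.10.** *Equality holds in Theorem 0.2 if and only if $C$ has good reduction, or has a stable model whose closed fiber is the union of two smooth geometrically connected curves of genus $h=\lfloor g/2\rfloor$.*

*Proof.* If $n=0$, equality means that $W_0$ is smooth. Conversely, a smooth model of $C$ is a Weierstrass model by Lemma 2.1, and then $\nu(\Delta_C)=0$.

Suppose that equality holds with $n\ge1$. By (1.4), Lemma 1.10 and Proposition 1.8, the curves $\Gamma^\pm$ are smooth. For odd $g$, moreover, $b_{d/2}^2+4a_d$ is a unit. The model $W_0\vee W_n$ is semi-stable above the node. For even $g$ this is Theorem 2.5. For odd $g$ it follows from (2.4), which is valid for all $n\ge1$ and defines an étale cover of $A$. So $W_0\vee W_n$ is stable, with components $\Gamma^\pm$.

Conversely, let $\Gamma,\Gamma'$ be the components of a stable model as in the statement. They meet in $g+1-2h$ geometric points. By Lemma 2.1 they lie over vertices $Z,Z'$. Since $h>0$, each has degree $2$ over its line. So $Z\ne Z'$, the stable model is $W\vee W'$, and $\varepsilon(Z)=\varepsilon(Z')=0$.

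Let $q=\{x=0\}$ be the direction from $Z$ to $Z'$. We claim that $\mu(q)\le d/2$. Otherwise, by Lemma 1.4(1), we may assume
$$\operatorname{ord}_0\bar Q\ge(d+1)/2,\qquad\operatorname{ord}_0\bar P\ge d+1.$$
Then $y/x^{\lceil d/2\rceil}$ defines a double cover of $Z_k$ that is birational to $\Gamma$ and has arithmetic genus $\lfloor d/2\rfloor-1$. For even $g$ this number is less than $h$, which is impossible. For odd $g$ it equals $h$, so the cover is $\Gamma$. But the cover has only one geometric point above $q$, whereas $\Gamma\cap\Gamma'$ provides two. This proves the claim.

The same claim holds at $Z'$. By convexity, $\psi$ is constant on the chain from $Z$ to $Z'$, and so $Z,Z'\in M$.

The curves $\Gamma^\pm$ attached to this chain have arithmetic genus $h$ and are birational to $\Gamma$ and $\Gamma'$. They are therefore smooth. For odd $g$ they have two geometric points at infinity, so $b_{d/2}^2+4a_d$ is a unit. By Lemma 1.10 and (1.4),
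$$\nu(\Delta_C)=g(g+1)\operatorname{dist}(Z,Z')\le g(g+1)\,n.$$
Together with Theorem 1.9, this gives equality. ∎

**Example 2.11.** For even $g$ and perfect $k$, a curve with $m_C\ge2$ does not have potentially good reduction [L26, §1.6]. For odd $g$, by contrast, $m_C$ is unbounded among curves with potentially good reduction.

Let $K=k((\pi))$ have characteristic $2$, let $L$ be an integer with $2L>g$, and consider
$$y^2+\pi^Lx^{d/2}y=\pi x^d+\pi^{2L}(x+x^{2d-1}).$$
Here $e(t)=\min(1,2L-g|t|)$. By Lemma 1.1 and Proposition 1.3, $Z_i\in M$ whenever $g|i|<2L$. Now adjoin $\theta$ with $\theta^2+\theta=\pi^{1-2L}$, and put $y=\pi^L(y'+\theta x^{d/2})$. The equation becomes $y'^2+x^{d/2}y'=x+x^{2d-1}$, which has good reduction.

## References

[CFS] J. Cremona, T. Fisher, M. Stoll, *Minimisation and reduction of 2-, 3- and 4-coverings of elliptic curves*, Algebra Number Theory **4** (2010), 763–820.

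[DDMM] T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, *Arithmetic of hyperelliptic curves over local fields*, Math. Ann. **385** (2023), 1213–1322.

[GKZ] I. Gelfand, M. Kapranov, A. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

[HS] B. Hutz, M. Stoll, *Smallest representatives of* $\mathrm{SL}(2,\mathbb Z)$*-orbits of binary forms and endomorphisms of* $\mathbb P^1$, arXiv:1805.08579.

[L96] Q. Liu, *Modèles entiers des courbes hyperelliptiques sur un corps de valuation discrète*, Trans. Amer. Math. Soc. **348** (1996), 4577–4610.

[L02] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.

[L23] Q. Liu, *Computing minimal Weierstrass equations of hyperelliptic curves*, Res. Number Theory **9** (2023), article 76.

[L26] Q. Liu, *Minimal Weierstrass models and regular models of hyperelliptic curves*, arXiv:2603.19065.

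[Ru] R. Rumely, *The minimal resultant locus*, arXiv:1304.1201.

[Sa] M. Sadek, *Counting models of genus one curves*, arXiv:1002.0467.
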